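\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[most]{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ot}{\tilde O}
\newcommand{\eps}{\varepsilon}

\title{The Space--Approximation Trade-off for Nearest Neighbor\\ in Ultra-High Dimensional $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approximate nearest neighbor search under $\ell_\infty$ when the dimension $d$ is so much larger than the number of points $n$ that one can neither store a point nor read a query in full. [White--Zhang, 2026] give data structures with space $O(n^2\log d)$, query time $\ot(n^{1+1/k})$, and approximation $O(k\log\log n)$ or $O(k^{\log_2 3})$.

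We improve all three bounds at once. For every fixed $k$, we give a randomized data structure with query time $\ot(n)$, space $\ot(n^{1+1/k}\log d)$, and approximation $\min\{4k-1+\eps,\ 3k+O(\log k)\}$. The query time is optimal up to logarithmic factors. The leading constant $3$ is optimal under the Erd\H{o}s girth conjecture, which we show forces space $\Omega(n^{1+1/k}\log d)$ for any approximation below $3k+3$. With no conjecture, we find that approximation $7$ is the exact threshold for subquadratic space.

Finally, with space $O(n^2\log d)$, we give a deterministic query algorithm with approximation $5$ and query time $\ot(n)$.
\end{abstract}

\section{Introduction}
In the Approximate Nearest Neighbor (ANN) problem we preprocess a set $X\subset\mathbb R^d$ of $n$ points. Given a query $q$, we must return a point of $X$ whose distance to $q$ is at most $C$ times that of the nearest point $p^*$. The quantities of interest are the approximation $C$, the space, and the query time.

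\paragraph{Ultra-High Dimensional ANN}
Herold, Nanongkai, Spoerhase, Varma and Wu \cite{HNS} proposed the regime $d\gg n$. Here the query time should be independent of $d$, and the space should grow only as $\log d$. They showed that $\Omega(n)$ coordinates of the query must be read. For $\ell_1$ and $\ell_2$ they obtained $(1+\eps)$-approximation with space and query time near-linear in $n$.

\paragraph{$\ell_\infty$ Metrics}
White and Zhang \cite{WZ} took up the case of $\ell_\infty$. They proved that approximation below $3$ needs query time $\Omega(d)$, and they reached approximation $3$ in time $O(n^2)$. Their main results have query time $\ot(n^{1+1/k})$ and approximation $O(k\log\log n)$ or $3k^{\log_2 3}$. All of these data structures use space $O(n^2\log d)$, and query time $\ot(n)$ comes only with an approximation that grows with $n$.

\subsection{Main Results}
We show that query time need not be traded for approximation, but that space must be. Let $m_k(n)$ be the largest number of edges in a bipartite graph with $n$ vertices and girth at least $2k+2$. The Erd\H{o}s girth conjecture asserts that $m_k(n)=\Omega(n^{1+1/k})$. This is known for $k=1,2,3,5$ \cite{Ben,Wen}, and $m_k(n)=\Omega(n^{1+2/(3k)})$ holds for every fixed $k$ \cite{LUW}.

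\begin{theorem}\label{thm:lower}
Fix $k\ge1$, and let $n$ be large and $d\ge n^{12}$. Suppose a randomized data structure for ANN over $\ell_\infty^d$ has approximation less than $\max\{3k+3,7\}$, succeeds with probability $2/3$, and reads at most $d^{1/4}$ coordinates of the query. Then it uses $\Omega(m_k(n)\log d)$ bits.
\end{theorem}

The proof is in Appendix \ref{sec:lower}. Our main result matches this bound up to a lower-order term in the approximation.

\begin{theorem}\label{thm:main}
For every fixed integer $k\ge1$ and fixed $\eps,\delta>0$, there is a data structure for ANN over $\ell_\infty^d$ that answers each query with probability at least $1-\delta$, with
\begin{itemize}
\item Approximation $\min\{4k-1+\eps,\ 3k+12\log_2k+11\}$;
\item Query time $\ot(n)$; and
\item Storage space $\ot(n^{1+1/k}\log d)$.
\end{itemize}
\end{theorem}

Nothing is assumed about the aspect ratio of $X$. The data structures of \cite{WZ} are deterministic, and our second result improves on them in that setting too.

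\begin{theorem}\label{thm:quad}
There are data structures for ANN over $\ell_\infty^d$ with query time $\ot(n)$, storage space $O(n^2\log d)$, and
\begin{itemize}
\item[(a)] Approximation $3$ with probability $1-\delta$, for any fixed $\delta>0$; or
\item[(b)] Approximation $5$ on every query, with a deterministic query algorithm.
\end{itemize}
\end{theorem}

The preprocessing in (b) is randomized, and with probability $1-1/n$ it produces a structure that is correct for all queries. Part (a) essentially carries an algorithm of \cite{AACS} over to $\ell_\infty$; we include it for completeness.

Let $e(C)$ be the infimum of all $e$ such that approximation $C$ is possible with space $O(n^e\log d)$, query time $\ot(n)$ and success probability $2/3$. The three theorems give the following.

\begin{corollary}
We have $e(C)=2$ for $3\le C<7$, $e(C)=3/2$ for $7<C<9$, and $e(C)=4/3$ for $11<C<12$. For all $C\ge3$,
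\[
1+\frac2C\ \le\ e(C)\ \le\ 1+\frac3C+O\Big(\frac{\log C}{C^2}\Big),
\]
and under the girth conjecture the lower bound improves to $1+3/C$.
\end{corollary}

We do not know whether the $O(\log k)$ term in Theorem \ref{thm:main} is needed. Nor do we know whether a deterministic query algorithm can achieve approximation $3$ in time $\ot(n)$.

\subsection{Technical Overview}
The subset embeddings of \cite{WZ} show that $n^{1+1/k}$ coordinates preserve all distances in $X$ up to a factor $O(k)$. Storing every point on all of these coordinates, however, takes space $n^{2+1/k}$. We store far less. A \emph{test} gives each point a label, and it records one coordinate and one reference value for about $n^{1+1/k}$ pairs of labels. To compare $u$ with $v$, it looks up their labels and reads a single coordinate of $q$.

By the minimax theorem, it suffices to find a useful test for every \emph{distribution} on pairs. Our main lemma describes the distributions for which this is impossible. Say that no test can distinguish queries within $\sigma$ of $u$ from queries within $\rho$ of $v$, and put $g=\rho+\sigma$. Consider a random walk whose steps are drawn from the distribution. Its reach cannot grow by a factor $n^{1/k}$ for more than $k$ steps. At the first length where the growth fails, each edge of the walk can sample the two ends of the walk from one small dictionary. A hybrid argument then shows that the ends are close in \emph{every} coordinate. It follows that some pair $u,v$ is within distance $(2k-1)g$, and this leads to approximation $4k-1+\eps$.

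To do better, we do not output $v$ itself. The walk also reveals that many points lie within about $kg$ of $v$, and one of them makes a better answer. We attach to $v$ a \emph{center}, tuned to the value $g=3\rho$. If $\sigma\le2\rho$, the center is within about $3k\rho\le3k\sigma$ of $u$. If $\sigma>2\rho$, it is within about $2kg\le3k\sigma$ of $u$. The lower bound is a single instance that confuses two scales with $\sigma\approx2\rho$, which is why the same constant appears there.

\subsection{Related Work}
\paragraph{High-Dimensional $\ell_\infty$ ANN}
When the whole query may be read, Indyk \cite{Ind} achieves approximation $O(\log\log d)$, which is optimal for decision trees \cite{ACP}. Indyk and Wagner \cite{IW} study the space needed for Euclidean ANN, again with full access to the query.

\paragraph{Hypothesis Selection}
Comparing two points on the coordinate where they differ most is the analogue of a Scheff\'e test between two distributions. Such tests yield factor $3$ in quadratic time \cite{MS}, and in near-linear time with constant probability \cite{ABS,AACS}. Lemma \ref{lem:select} is a variant of the filtering method of the last two papers. The recent high-probability algorithms \cite{Zou,AAC} rely on the $\ell_1$ structure of total variation and on full access to the hypotheses, and we have neither.

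\paragraph{Distance Oracles and Other Tools}
Our centers are the pivots of Thorup and Zwick \cite{TZ}. Their oracle estimates distances, but it does not supply a coordinate on which to examine a query. We also use boosting by minimax \cite{FS}, correlated sampling \cite{KT}, and median elimination \cite{EMM}. The lower bound builds on the high-girth point set and the hidden-coordinate argument of \cite{WZ}.

\section{Preliminaries}
We write $\|\cdot\|$ for the $\ell_\infty$ norm, $x(c)$ for coordinate $c$ of $x$, and $r=\|q-p^*\|$. For each pair $x,y\in X$ we fix a \emph{witness}, that is, a coordinate $c$ with $|x(c)-y(c)|=\|x-y\|$. Our data structures use no other coordinates.

We adopt the word-RAM model of \cite{WZ}. Numbers occupy $O(1)$ words, and reading a coordinate of $q$ whose name is stored takes time $O(\log n)$. In the proofs we count stored numbers and coordinate names; the factor $\log d$ in the theorems pays for the length of each. The notation $\ot$ hides powers of $\log n$ and constants depending on $k,\eps,\delta$. We bound expected query time. A cutoff makes this a worst-case bound at the price of an extra failure probability $\delta$.

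\section{Coordinate Tests}\label{sec:tests}
In this section $U$ and $V$ are disjoint copies of two subsets of $X$, and an \emph{edge} is a pair in $U\times V$. We fix radii $r_U,r_V\ge0$ and put $g=r_U+r_V$.

\begin{definition}[Test]
A \emph{test} consists of a label for each point of $U\cup V$, a threshold $\Delta\in\mathbb R$, and a dictionary that assigns an \emph{entry} $(c,\theta)\in[d]\times\mathbb R$ to some pairs of labels. Its \emph{size} is the number of entries. It \emph{fires} on an edge $(u,v)$ and a query $q$ if the labels of $u$ and $v$ have an entry $(c,\theta)$ and $|q(c)-\theta|>\Delta$. The negation of a test is also regarded as a test of the same size.
\end{definition}

Let $\psi$ be a test and $e=(u,v)$ an edge. Put $\psi^-(e)=1$ if $\psi$ fires for \emph{every} $q$ within $r_U$ of $u$, and put $\psi^+(e)=1$ if it fires for \emph{some} $q$ within $r_V$ of $v$. Otherwise these values are $0$. The \emph{advantage} of $\psi$ on two edge distributions $(\mu_U,\mu_V)$ is $\mathbb E_{\mu_U}\psi^--\mathbb E_{\mu_V}\psi^+$.

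\begin{lemma}\label{lem:boost}
Let $F\subseteq U\times V$. Suppose that whenever $\mu_U$ is supported on $F$ and $\mu_V$ is arbitrary, some test of size at most $m$ has advantage more than $\gamma$. Then there is a structure of size $O((m+n)\gamma^{-2}\log n)$ that, given $(u,v,q)$, runs in time $O(\gamma^{-2}\log^2n)$ and
\begin{itemize}
\item accepts if $(u,v)\in F$ and $\|q-u\|\le r_U$;
\item rejects if $\|q-v\|\le r_V$.
\end{itemize}
\end{lemma}
\begin{proof}
If $F$ is empty, always reject. Otherwise the minimax theorem gives a random test with $\mathbb E\psi^-(e)-\mathbb E\psi^+(e')\ge\gamma$ for all $e\in F$ and all edges $e'$. So there is a number $\beta$ with $\mathbb E\psi^-(e)\ge\beta+\gamma/2$ and $\mathbb E\psi^+(e')\le\beta-\gamma/2$ for all such $e,e'$. By Hoeffding's inequality, some list of $O(\gamma^{-2}\log n)$ tests reproduces all of these expectations to within $\gamma/4$. Store this list, and accept when more than a $\beta$ fraction of it fires.
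\end{proof}

Our main technical result says what must happen when no good test exists.

\begin{lemma}[Walk Lemma]\label{lem:walk}
For each $k\ge1$ there is $\gamma=2^{-O(k^2)}$ with the following property. Let $M\ge(2n)^{1/k}$, and let $\zeta:V\to X$ satisfy $\|v-\zeta(v)\|\le R$ for all $v$. Suppose no test of size at most $nM/\gamma^3$ has advantage more than $\gamma$ on $(\mu_U,\mu_V)$. Then there is $j\in\{1,\dots,k\}$ such that
\begin{enumerate}
\item[(i)] some $(u,v)$ in the support of $\mu_U$ has $\|u-\zeta(v)\|\le R+(2j-1)g$; and
\item[(ii)] if $j\ge3$, then some $v\in V$ has at least $\gamma M^{j-2}$ points of $\zeta(V)$ within distance $R+(j+2)g$.
\end{enumerate}
\end{lemma}

\subsection{Walks and Heavy Pairs}
Let $B$ be a large absolute constant. Put $\eta_\ell=2^{-1-Bk(k-\ell)}$ for $0\le\ell\le k$, and $\gamma=\eta_0$. Call a dictionary \emph{small} if it has at most $nM/\gamma^3$ entries.

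A small test can check whether one endpoint lies in a given set. Hence the $U$-marginals of $\mu_U$ and $\mu_V$ are within total variation distance $\gamma$, and so are the $V$-marginals. Resample each endpoint of $\mu_V$ along an optimal coupling. This changes $\mu_V$ by at most $2\gamma$ and gives it the same marginals as $\mu_U$. From now on we use the modified $\mu_V$, so every small test has advantage at most $3\gamma$. We ignore points of marginal probability zero.

Let $\{S,S'\}=\{U,V\}$, and write $y\in S$ and $y'\in S'$ for the endpoints of an edge. For any labels, any small dictionary and any $\Delta$,
\begin{equation}\label{eq:step}
\begin{split}
&\Pr_{\mu_S}\big[\text{the edge has an entry }(c,\theta)\text{ with }|y(c)-\theta|>\Delta+g\big]\\
&\qquad\le\Pr_{\mu_{S'}}\big[\text{the edge has an entry }(c,\theta)\text{ with }|y'(c)-\theta|>\Delta\big]+3\gamma.
\end{split}
\end{equation}
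To see this, use the threshold $\Delta+r_{S'}$. On the first event the test fires for every $q$ within $r_S$ of $y$. Outside the second event it fires for no $q$ within $r_{S'}$ of $y'$. So \eqref{eq:step} follows from the bound on the advantage of this test if $S=U$, and of its negation if $S=V$. By averaging, \eqref{eq:step} also holds for random labels and dictionaries that are independent of the edge.

\paragraph{Walks}
A walk $y_0,\dots,y_\ell$ alternates between $U$ and $V$. An \emph{anchoring} $w$ picks one endpoint of each of its edges. Let $P_w$ be the Markov law on walks in which an edge anchored at its endpoint in $S$ has law $\mu_S$. This is well defined because the marginals agree. The average $\bar P$ of the $2^\ell$ laws $P_w$ is the stationary reversible walk with edge law $(\mu_U+\mu_V)/2$. Note that $P_w\le2^\ell\bar P$, also conditionally on $y_0$.

\paragraph{Heavy Pairs}
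A \emph{type} $\tau$ specifies a length $\ell$, the side containing $y_0$, and an \emph{end} $x$. The end is either $y_\ell$ or, if $y_\ell\in V$, the \emph{center} $\zeta(y_\ell)$. Define the set of \emph{heavy} pairs
\[
H_\tau=\big\{(a,b):\ \bar P[x=b\mid y_0=a]>M^{-\ell}\big\}.
\]
Then $|H_\tau|\le nM^\ell$. If $\ell=0$, no pair is heavy. If $\ell=k$, then $\bar P[(y_0,x)\in H_\tau]\ge1-nM^{-k}\ge\eta_k$.

Let $j\ge1$ be the least length at which some type $\tau$ has $\bar P[(y_0,x)\in H_\tau]\ge\eta_j$. Fix such a type and write $H=H_\tau$. Put $R'=R$ if its end is a center, and $R'=0$ otherwise.

Call a quantity \emph{negligible} if it is at most $2^{O(k)}\eta_{j-1}$, where the implied constant does not depend on $B$. We choose $B$ so that every negligible quantity below is less than $\eta_j/8$. By the minimality of $j$, a walk of any type shorter than $j$ is heavy with negligible probability, under any anchoring.

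\subsection{Proof of the Walk Lemma}
We need two hybrid arguments. The first concerns a coordinate chosen at one end of a walk.

\begin{lemma}\label{lem:oneend}
Anchor each edge of $y_0,\dots,y_s$ at its endpoint nearer to $y_0$. Let $c$ be a random coordinate that is independent of the walk given $y_s$. Then $\Pr[|y_0(c)-y_s(c)|>sg]\le3s\gamma$.
\end{lemma}
\begin{proof}
Let $b_i=\Pr[|y_i(c)-y_s(c)|>(s-i)g]$, so that $b_s=0$. For $i<s$, give each possible value of $y_{i+1}$ one entry, drawn from the conditional law of $(c,y_s(c))$ given that value. This dictionary has at most $n$ entries. Apply \eqref{eq:step} with $y=y_i$ and $y'=y_{i+1}$. The marginal of $y_{i+1}$ is the same under both edge laws, so $b_i\le b_{i+1}+3\gamma$.
\end{proof}

The second allows the coordinate to depend on both ends, provided they form a heavy pair.

\begin{lemma}\label{lem:twoends}
Consider walks of type $\tau$ under any anchoring $w$.
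\begin{enumerate}
\item[(a)] $P_w[(y_0,x)\in H]$ is at least $\eta_j$ minus a negligible quantity.
\item[(b)] For any coordinate $c$ that is a function of the walk,
$P_w[(y_0,x)\in H,\ |y_0(c)-x(c)|>R'+jg]$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
The event in (b) depends only on $(y_0,x,c)$. Drawing one coordinate for each pair of ends from the conditional law of $c$, and averaging, we may assume that $c=c(y_0,x)$ is a fixed function of the ends.

Let $w_1,w_2$ be anchorings that differ only on the edge $y_iy_{i+1}$, which $w_1$ anchors at $y_i$ and $w_2$ at $y_{i+1}$. We claim that for all $H'\subseteq H$ and all $\Delta$,
\begin{equation}\label{eq:flip}
\begin{split}
&P_{w_1}\big[(y_0,x)\in H',\ |y_i(c)-x(c)|>\Delta+g\big]\\
&\qquad\le P_{w_2}\big[(y_0,x)\in H',\ |y_{i+1}(c)-x(c)|>\Delta\big]+\text{negligible},
\end{split}
\end{equation}
and that the same holds with $(w_1,y_i)$ and $(w_2,y_{i+1})$ exchanged.

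Given $(y_i,y_{i+1})=(y,y')$, the ends $y_0$ and $x$ are independent. Their laws $Q_y$ and $Q'_{y'}$ are the same under $w_1$ and $w_2$. Draw independent standard exponentials $E_a$ and $E'_b$, and assign the labels
\[
\alpha(y)=\arg\min_a E_a/Q_y(a),\qquad \alpha'(y')=\arg\min_b E'_b/Q'_{y'}(b).
\]
These labels are independent with laws $Q_y$ and $Q'_{y'}$, and each minimum is a standard exponential. So under either anchoring, the edge together with its two labels has the law of $(y_i,y_{i+1},y_0,x)$.

Give a pair $(a,b)\in H'$ the entry $\big(c(a,b),\,b(c(a,b))\big)$ if
\[
E_a\le M^{-i}/\gamma\qquad\text{and}\qquad E'_b\le M^{-(j-1-i)}/\gamma.
\]
The expected number of entries is at most $|H|M^{-(j-1)}/\gamma^2\le nM/\gamma^2$. So the dictionary is small except with probability $\gamma$, in which case we replace it by the empty one.

The walk from $y_i$ back to $y_0$ has length $i<j$. Except with negligible probability, $(y,\alpha(y))$ is therefore not heavy for the type of that walk, and then $Q_y(\alpha(y))\le2^kM^{-i}$. In this case $E_{\alpha(y)}>M^{-i}/\gamma$ only if the exponential $E_{\alpha(y)}/Q_y(\alpha(y))$ exceeds $2^{-k}/\gamma$, which has probability at most $2^k\gamma$. The same argument applies to the walk from $y_{i+1}$ to $x$, of length $j-1-i<j$. Hence the probability that the labels lie in $H'$ but have no entry is negligible. Both forms of \eqref{eq:flip} now follow from \eqref{eq:step}.

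Take $\Delta<-g$ and change one anchor at a time. This shows that, for every $H'\subseteq H$, the probability of $(y_0,x)\in H'$ depends only negligibly on the anchoring. Since $\bar P$ is the average over anchorings, (a) follows.

For (b), let $w^{(i)}$ anchor every edge at its endpoint nearer to $y_i$, and put
\[
b_i=P_{w^{(i)}}\big[(y_0,x)\in H,\ |y_i(c)-x(c)|>R'+(j-i)g\big].
\]
We have $b_j=0$ because $\|y_j-x\|\le R'$. By \eqref{eq:flip}, $b_i\le b_{i+1}+\text{negligible}$, so $b_0$ is negligible. The event defining $b_0$ has the form $(y_0,x)\in H'$, so its probability is negligible under every anchoring.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Fix $0\le s<t\le j$, with $t=j$ if $x$ is a center. Put $x'=x$ if $x$ is a center, and $x'=y_t$ otherwise. Anchor the edges before $y_s$ towards $y_0$, the edges after $y_t$ towards $y_j$, and the edges in between at their endpoints in $U$.

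Let $c$ be any function of $(y_s,y_t)$. By the Markov property, Lemma \ref{lem:oneend} applies both to $y_0,\dots,y_s$ and to $y_j,\dots,y_t$. Combining it with Lemma \ref{lem:twoends}, with probability at least $\eta_j/2$ we have
\begin{equation}\label{eq:sub}
|y_s(c)-x'(c)|\le sg+(R'+jg)+(j-t)g.
\end{equation}

For (i), take $(s,t)=(j-1,j)$. The last edge $(u,v)$ has law $\mu_U$. Let $c$ be the witness of $u$ and $\zeta(v)$. If $x$ is a center, then $y_s=u$ and $x'=\zeta(v)$. Otherwise $\{y_s,x'\}=\{u,v\}$ and $R'=0$, and we use $\|v-\zeta(v)\|\le R$. In both cases \eqref{eq:sub} gives $\|u-\zeta(v)\|\le R+(2j-1)g$.

For (ii), take $s\in\{0,1\}$ and $t\in\{j-1,j\}$ with $y_s,y_t\in V$. Put $z=\zeta(y_t)$, and let $c$ be the witness of $y_s$ and $z$. As before, \eqref{eq:sub} gives $\|y_s-z\|\le R+(j+2)g$.

The walk from $y_{t-j+2}$ to $y_t$, with end $z$, has length $j-2$, so it is heavy with negligible probability. Hence there is $v\in V$ such that, given $y_s=v$, with probability at least $\eta_j/4$ we have $\|v-z\|\le R+(j+2)g$ and the pair $(y_{t-j+2},z)$ is not heavy. Since $t-j+2\ge s$, the Markov property shows that each value of $z$ contributes at most $2^kM^{-(j-2)}$ to this probability. The number of such values is therefore at least $2^{-k-2}\eta_jM^{j-2}\ge\gamma M^{j-2}$.
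\end{proof}

For fixed $k$ this proof is effective. It inspects a bounded number of explicit random tests, each of which can be sampled in polynomial time. Replacing minimax by multiplicative weights \cite{FS}, our data structures can thus be built in expected time $O(n^2d)+\mathrm{poly}(n)$.

\section{ANN Data-Structure Constructions}
Both randomized query algorithms rest on the following selection procedure.

\begin{lemma}\label{lem:select}
Let ``$u$ beats $v$'' be any relation on $X$ that can be evaluated in time $T$. In expected time $O(Tn\delta^{-1}\log^2n)$ one can either verify that every point is beaten by some point, or find a nonempty multiset $Y\subseteq X$ of which no point beats more than a $\delta$ fraction.
\end{lemma}
\begin{proof}
Maintain the set $A$ of points not yet known to be beaten, and stop if it becomes empty. In each phase, draw $N=\lceil64\delta^{-1}\ln(n+1)\rceil$ independent samples from $A$, and evaluate the relation between every point of $X$ and every sample. Start with $W=\emptyset$. While some $u\in X$ beats more than $\delta N/2$ remaining samples, add $u$ to $W$ and delete those samples. Then $|W|\le2/\delta$. If at least $N/2$ samples remain, return them. Otherwise delete from $A$ every point beaten by a member of $W$. A phase takes time $O(TnN)$.

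A fixed set that beats less than a quarter of $A$ beats half of the samples with probability at most $e^{-N/8}$. There are at most $(n+1)^{2/\delta}$ candidates for $W$. So with probability at least $1/2$, a phase either returns or removes a quarter of $A$. The expected number of phases is $O(\log n)$.
\end{proof}

\subsection{ANN from Tests and Proving Theorem \ref{thm:main}}
Put $C_0=\min\{4k-2,\ 3k+12\log_2k+9\}$. We first handle one pair of scales.

\begin{lemma}\label{lem:referee}
For each $\rho>0$ there is a map $z_\rho:X\to X$ with the following property. For every $\sigma\ge\rho$ there is a structure of size $\ot(n^{1+1/k})$, the \emph{$(\rho,\sigma)$-referee}, that runs in time $\ot(1)$ on $(u,v,q)$ and
\begin{itemize}
\item accepts if $\|q-u\|\le\sigma$ and $\|u-z_\rho(v)\|>C_0\sigma$;
\item rejects if $\|q-v\|\le\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
For bounded $n$, let $z_\rho(v)=v$ and accept when $|q(c)-v(c)|>\rho$ at the witness $c$ of $u$ and $v$. So assume $n$ is large. Put $M=n^{1/k}\ln^2n$, $U=X$ and $r_V=\rho$. We will choose $V$, $\zeta$, $R$ and $r_U\ge\sigma$, and take
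\[
F=\{(u,v):\|u-\zeta(v)\|>C_0\sigma\}.
\]
It suffices to show that any $j$ supplied by Lemma \ref{lem:walk} satisfies
\begin{equation}\label{eq:goal}
R+(2j-1)g\le C_0\sigma.
\end{equation}
Indeed, conclusion (i) is then impossible when $\mu_U$ is supported on $F$. So a good test always exists, and Lemma \ref{lem:boost} gives the referee.

If $C_0=4k-2$, take $V=X$, $z_\rho(v)=\zeta(v)=v$, $R=0$ and $r_U=\sigma$. Then \eqref{eq:goal} follows from $j\le k$ and $g\le2\sigma$.

Otherwise we use the hierarchy of \cite{TZ}. Let $A_0=X$. For $1\le h<k$, let $A_h$ keep each point of $A_{h-1}$ with probability $n^{-1/k}$, and let $A_h=\emptyset$ for $h\ge k$. We can fix these sets so that, for all $v\in X$, $h<k$ and $1\le\ell\le k$,
\begin{equation}\label{eq:tz}
\text{every ball around $v$ with more than $4n^{\ell/k}\ln n$ points of $A_h$ meets $A_{h+\ell}$.}
\end{equation}
For $h+\ell<k$, that many points of $A_h$ nearest to $v$ all miss $A_{h+\ell}$ with probability at most $n^{-4}$. For $h+\ell\ge k$, the statement is vacuous once $|A_h|\le4n^{(k-h)/k}\ln n$, which fails with probability at most $1/(4\ln n)$. A union bound completes the check.

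Let $\phi(h)=4\lfloor\log_2\frac{k}{k-h}\rfloor$. The \emph{level} of $v$ is the largest $h<k$ such that $A_h$ has a point within distance $3\rho(h+\phi(h))$ of $v$; the value $h=0$ always qualifies. Let $z_\rho(v)$ be such a point. We build a separate referee for each level $h$. For it, let $V$ be the set of points of level $h$, and put
\[
\zeta=z_\rho,\qquad R=3\rho(h+\phi(h)),\qquad r_U=\max\{\sigma,2\rho\}.
\]
Suppose $j\ge3$, and put $h'=h+j-2$. Since $\zeta(V)\subseteq A_h$ and $\gamma M^{j-2}>4n^{(j-2)/k}\ln n$, conclusion (ii) and \eqref{eq:tz} show that some $v\in V$ is within $R+(j+2)g$ of $A_{h'}$. In particular $h'<k$.

\emph{Case $\sigma\le2\rho$.} Here $g=3\rho$. If $j\ge3$, then $h'$ exceeds the level of $v$, so
\[
h'+\phi(h')<h+\phi(h)+j+2=h'+\phi(h)+4.
\]
Thus $\phi(h')=\phi(h)$. This gives $k-h<2(k-h')$, that is, $j-2<(k-h)/2$. Hence $2j-1\le k-h+3$, which also holds if $j\le2$. Therefore
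\[
R+(2j-1)g\le3\rho\,(k+\phi(h)+3)\le(3k+12\log_2k+9)\,\sigma.
\]

\emph{Case $\sigma>2\rho$.} Here $3\rho<g<\frac32\sigma$. If $j\ge3$, then $h'<k$ gives $2j-1\le2(k-h)+1$, which also holds if $j\le2$. Therefore
\[
R+(2j-1)g\le(2k+\phi(h)+1)\,g\le(3k+6\log_2k+2)\,\sigma.
\]
In both cases \eqref{eq:goal} holds.
\end{proof}

The \emph{spread} $\Phi$ of a point set is its diameter divided by its smallest pairwise distance. The following data structure is efficient when $\Phi\le n^{O(1)}$.

\begin{tcolorbox}[breakable, enhanced]
\textbf{Data Structure for Bounded Spread}

\medskip
\textbf{Data structure construction.}
\begin{enumerate}
\item Let $\rho_0$ be the smallest pairwise distance divided by $2C_0$. The \emph{scales} are the numbers $\rho_0(1+\eps)^i$ for $i\ge0$, up to the first one that exceeds the diameter.
\item For all scales $\rho\le\sigma$, store $z_\rho$ and the $(\rho,\sigma)$-referee.
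\end{enumerate}

\textbf{Query Processing.}
\begin{enumerate}
\item For each scale $\rho$ in increasing order:
\begin{enumerate}
\item Say that $u$ beats $v$ if some $(\rho,\sigma)$-referee accepts $(u,v,q)$. Run Lemma \ref{lem:select} on this relation.
\item If it returns a multiset $Y$, draw $v\in Y$ uniformly, output $z_\rho(v)$, and stop.
\end{enumerate}
\item Output an arbitrary point.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:bounded}
Up to powers of $\log(2\Phi)$, this data structure has size $\ot(n^{1+1/k})$ and query time $\ot(n)$. With probability at least $1-\delta$, it achieves approximation $C_1=(1+\eps)C_0+1$.
\end{lemma}
\begin{proof}
There are $O(\log(2\Phi))$ scales, which gives the bounds on size and time. If $r$ exceeds the diameter, every point is a $2$-approximation. Otherwise let $\sigma$ be the least scale that is at least $r$. At scale $\sigma$ nothing beats $p^*$, so the algorithm stops at some scale $\rho\le\sigma$.

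With probability at least $1-\delta$, the point $p^*$ does not beat the chosen $v$. Then the $(\rho,\sigma)$-referee rejects $(p^*,v,q)$, so $\|p^*-z_\rho(v)\|\le C_0\sigma$. If $\sigma=\rho_0$, this forces $z_\rho(v)=p^*$. Otherwise $\sigma\le(1+\eps)r$, and the triangle inequality finishes the proof.
\end{proof}

It remains to remove the dependence on the spread.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $\eps,\delta\le1/4$. Build a binary tree of subsets of $X$ as follows. If a node $N$ has diameter $D_N>0$, then on a witness of the diameter some two consecutive values differ by at least $D_N/n$. Split $N$ at their midpoint. Two points separated at $N$ are then at distance at least $D_N/n$. Moreover, if $p^*\in N$ and $r<D_N/(2n)$, comparing $q$ with the midpoint selects the child that contains $p^*$.

\emph{Construction.} Put $K=5C_1n/\eps$, $\Lambda=2nK$ and $L=\lceil1/\delta\rceil$. For each offset $o\in\{0,\dots,L-1\}$ do the following. Give a node the \emph{floor} $T=\Lambda^{o+Li}$, $i\in\mathbb Z$, if its diameter lies in $(T,\Lambda^LT]$. A \emph{piece} is a maximal connected set of nodes with the same floor. Its \emph{exits} are the children of its nodes that lie outside it; they have diameter at most $T$. Choose one representative point from each exit, and build the structure of Lemma \ref{lem:bounded} on the representatives. Their spread is at most $n\Lambda^L=n^{O(1)}$. The pieces have at most $2n$ exits in total, so the total size is $\ot(n^{1+1/k})$.

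\emph{Query.} Choose $o$ uniformly and start at the root. In a piece with floor $T$, follow the midpoint comparisons to an exit $N'$. Let $N''$ be the highest node on this path with diameter at most $2(C_1+1)nT$. Run the structure of the piece $\Theta(\log n)$ times. If more than half of the answers lie in $N''$, continue from $N'$, or output its point if it is a leaf. Otherwise run the structure once more and output its answer. The total time is $\ot(n)$.

\emph{Correctness.} The intervals $[\Lambda^t/(2n),\Lambda^tK)$, $t\in\mathbb Z$, partition the positive reals. So with probability at least $1-1/L$, every floor $T$ satisfies $r<T/(2n)$ or $r\ge KT$. With probability $1-o(1)$, more than half of the $\Theta(\log n)$ answers are correct in every piece visited. Suppose both events hold, and consider a piece whose root contains $p^*$.

If $r<T/(2n)$, then $p^*\in N'$, and $q$ is within $2T$ of the representative of $N'$. Every correct answer is within $2(C_1+1)T$ of that representative, and so lies in $N''$. The algorithm continues from $N'$, which contains $p^*$.

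If $r\ge KT$, every correct answer is within $C_1(r+T)$ of $q$. If the algorithm continues, some correct answer lies in $N''$. Then every point of $N''$, including the final output, is within
\[
C_1(r+T)+2(C_1+1)nT\le(C_1+\eps)r
\]
of $q$. If it does not continue, its fresh answer is correct with probability at least $1-\delta$ and obeys the same bound.

The approximation is $(1+\eps)C_0+1+\eps$. Rescaling $\eps$ and $\delta$ gives the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quad}}
Store every witness, the two values on it, and the sorted list of half-distances, with $0$ and $\infty$ added. To \emph{compare} $u$ and $v$, read $q$ at their witness. The \emph{loser} is the point farther from $q$ there, with ties broken in a fixed way. The loser is at distance at least $\|u-v\|/2$ from $q$.

For a list value $\lambda>0$, call a pair \emph{close} if its distance is less than $2\lambda$. Call $y$ \emph{good} if it is close to $p^*$ or within $2r$ of it. In each part we give a procedure that either certifies $r\ge\lambda$ or returns a candidate. For $\lambda=\infty$ any point is a valid candidate. Binary search then yields consecutive list values $\lambda^-<\lambda$, with $r\ge\lambda^-$ and a candidate for $\lambda$. For this $\lambda$, close pairs are within $2\lambda^-\le2r$, so good points are within $2r$ of $p^*$.

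\begin{proof}[Proof of (a)]
Say that $u$ beats $v$ if they are not close and $v$ loses, and apply Lemma \ref{lem:select}. If every point is beaten, then $r\ge\lambda$. Otherwise a uniform point of $Y$ is not beaten by $p^*$ with probability at least $1-\delta$. Such a point is good, and hence within $3r$ of $q$ at the end of the search.
\end{proof}

\begin{proof}[Proof of (b)]
We return a point that is close to a good point. At the end of the search it is within $4r$ of $p^*$, and so within $5r$ of $q$.

Put $\beta=1/(10\lceil\log_2n\rceil+10)$ and $D=\Theta(\log^3n)$. Store $2Dn$ independent uniform integers from $[n^3]$. For nonempty $Z\subseteq A\subseteq X$, define the \emph{sample} of $(Z,A)$ by giving each point of $Z$ exactly $D\lceil|A|/|Z|\rceil$ partners in $A$. Each partner is chosen by the next stored integer modulo $|A|$.

We require the following for all $Z'\subseteq Z\subseteq A$, all $A'\subseteq A$ and all $\lambda$, including $\lambda=\infty$. The fraction of sampled pairs that are close and lie in $Z'\times A'$ is within $\beta$ of the same fraction in $Z\times A$. For $|A|=m$ there are at most $(8n)^mn^2$ such conditions. Each fails with probability at most $2e^{-\beta^2Dm/2}$ by Hoeffding's inequality. So for a suitable $D$ they all hold with probability $1-1/n$. None of them involves $q$.

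Start with $A=X$. We delete a point from $A$ only when it loses to a point that is not close to it. If $A$ becomes empty, then $r\ge\lambda$. A phase that starts with $|A|=m$ has three steps.
\begin{enumerate}
\item Scan the sample of $(A,A)$. Whenever a pair is not close and neither point has yet lost in this scan, compare them. Let $A'$ be the set of points that did not lose. If $|A'|\le0.9m$, set $A=A'$ and begin a new phase.
\item Otherwise set $Z=A$. While $|Z|>1$, keep the $\lceil|Z|/2\rceil$ points of $Z$ with the most close partners in the sample of $(Z,A)$. Let $v$ be the last point, and let $N$ be the set of points of $A$ close to $v$.
\item Go through all $u\in X$. Let $y$ be the first point of $N$. If $u$ is close to $y$ or loses to it, move on to the next $u$. Otherwise delete $y$ from $N$ and $A$, and try $u$ again. If $N$ becomes empty, begin a new phase. If all $u$ are processed, return $v$.
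\end{enumerate}
If $v$ is returned, the point $y$ that disposed of $u=p^*$ is good and is close to $v$, as required.

In Step 2, the sampled pairs in $A'\times A'$ make up at least a $0.81-\beta$ fraction of the sample of $(A,A)$, and all of them are close. So the density of close pairs in $A\times A$ is at least $0.81-2\beta$. Halving $Z$ does not lower the sampled density. The sampling error is at most $\beta$ before the halving and $2\beta$ on the retained half, so the true density in $Z\times A$ falls by at most $3\beta$. At the end it is at least $1/2$, that is, $|N|\ge m/2$.

Thus every phase returns or removes at least a tenth of $A$. There are $O(\log n)$ phases, and each takes time $\ot(n)$.
\end{proof}

\appendix
\section{Proof of the Lower Bound}\label{sec:lower}
Let $G$ be a bipartite graph with $n$ vertices, $m=m_k(n)$ edges and girth at least $2k+2$. We write each edge as $e=(u,v)$ with $u$ on the left. Following \cite{WZ}, define
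\[
f_e(z)=\min\{\mathrm{dist}_{G-e}(u,z),\ 2k+1\}.
\]
Then $f_e(u)=0$, $f_e(v)=2k+1$, and $f_e$ changes by at most $1$ along every other edge.

\begin{lemma}\label{lem:isolate}
If $u$ is the left endpoint of an edge and $z\ne u$, then some edge $e'$ at $u$ has $f_{e'}(z)\ge k+1$.
\end{lemma}
\begin{proof}
If $\mathrm{dist}_G(u,z)\ge k+1$, any edge at $u$ will do. Otherwise let $e'$ be the first edge of a shortest path from $u$ to $z$. This path together with any $u$--$z$ path avoiding $e'$ contains a cycle. So the second path has length at least $k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $T=\lfloor d^{1/4}\rfloor$ and $B=\lfloor\sqrt{d/m}\rfloor$. Since $d\ge n^{12}$ and $m\le n^2/4$, we have $mT\le B/2$ and $B/T\ge d^{1/6}$.

\emph{The dataset.} Give each edge $e$ its own $B\times B$ array of coordinates, and choose one \emph{secret row} in each array independently and uniformly. There is one point for each vertex $z$. It equals $f_e(z)$ on the secret row of each $e$, and $0$ elsewhere.

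\emph{The queries.} Fix $e=(u,v)$, and put $r_u=\frac{k+1}{3k+2}$ and $r_v=\frac{2k+1}{3k+2}$, so that $r_u+r_v=1$. The \emph{base query} $q^e$ equals $r_vf_{e'}(u)+r_uf_{e'}(v)$ on the secret row of each $e'\ne e$, and $0$ elsewhere. For $p\in\{u,v\}$ and a column index $\xi\in[B]$, obtain $q^{e,p,\xi}$ from $q^e$ in two steps. First set the secret row of $e$ to $f_e(p)$. Then, for each edge at $p$, change column $\xi$ of its secret row to $-r_u$ if $p=u$, and to $2k+1+r_v$ if $p=v$.

The query $q^{e,p,\xi}$ is within $r_p$ of $p$. If $p=u$, Lemma \ref{lem:isolate} shows that every other point is at distance at least $k+1+r_u=(3k+3)r_u$ from it. If $p=v$, the point $u$ is at distance at least $2k+1+r_v=(3k+3)r_v$ from it. So, for approximation below $3k+3$, no point is a valid answer for both values of $p$.

For $k=1$ the graph is complete bipartite, and we take $r_u=r_v=1/2$ instead. If $p=u$, every right vertex is at distance at least $7/2$ from the query. If $p=v$, so is every left vertex. The same conclusion therefore holds for approximation below $7$.

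\emph{The algorithm must find secret rows.} Choose $e$, $p$ and $\xi$ uniformly. Fix the coins of the data structure so that it succeeds with probability at least $2/3$ over these choices and the secret rows. Say that $e$ is \emph{found} if the run on $q^e$ reads the secret row of $e$. The runs on $q^e$ and $q^{e,p,\xi}$ coincide unless $e$ is found or the run on $q^e$ reads a coordinate in column $\xi$. Hence
\[
\frac23\le\frac12+\Pr[e\text{ is found}]+\frac TB,
\]
and $e$ is found with probability at least $1/7$. So with probability at least $1/14$ over the secret rows, at least $\ell=\lceil m/14\rceil$ edges are found.

\emph{Counting.} Suppose the data structure has $S$ bits. Fix any memory contents, and run the query algorithm with them on all $m$ base queries. Each read can be simulated by asking whether one row is secret, so at most $mT$ questions are asked. Given the past, a question discovers a new secret row with probability at most $1/(B-mT)\le2/B$. So $\ell$ rows are discovered with probability at most
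\[
\binom{mT}{\ell}\Big(\frac2B\Big)^{\ell}\le\Big(\frac{80T}{B}\Big)^{\ell}\le\big(80\,d^{-1/6}\big)^{\ell}.
\]
A union bound over the $2^S$ memory contents gives $1/14\le2^S(80\,d^{-1/6})^\ell$. Therefore $S=\Omega(m\log d)$.
\end{proof}

\end{document}
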